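# Model-assisted complier average treatment effect estimates with arbitrary covariates of dimension $o(n)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ren (2021) proved that logistic and calibrated Oaxaca–Blinder estimators of the complier average treatment effect are asymptotically normal in completely randomized experiments. That theory requires a fixed number of covariates, bounded moments, a nonsingular Hessian, and non-collinear predictions. Later work allows many covariates through cross-fitting, but assumes that the fitted values approach a deterministic limit. We show that none of these assumptions is needed for cross-fitted convex working models, which include linear and logistic regression with any convex penalty. It suffices that the number of covariates be of smaller order than the size of the smaller arm. The covariates are otherwise arbitrary, and the fits need not converge. The estimators are asymptotically mixed normal, and the Neyman-type variance estimators remain conservative. A calibrated estimator with bounded coefficients is at least as precise as the Wald, linear, and logistic estimators simultaneously. Coverage can fail when the number of covariates is an arbitrarily small fixed fraction of the sample size, so the dimension condition cannot be relaxed. We also give confidence sets that are valid at every instrument strength.

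## 1 Introduction

When some units in a randomized experiment do not take their assigned treatment, a standard target is the complier average treatment effect (CATE). Angrist et al. (1996) identified it as a ratio of two intention-to-treat effects. The Wald estimator replaces each effect by a difference in means and ignores the covariates.

Ren (2021, 2024) developed covariate adjustment for the CATE with the random assignment as the only source of randomness. The three estimators in that work build on interacted least squares (Lin, 2013), logistic imputation (Guo and Basse, 2023), and linear calibration of the logistic predictions (Cohen and Fogarty, 2024). Theorems 4–6 of Ren (2021) establish asymptotic normality of the last two and show that calibration does no harm. They hold for a fixed number $p$ of covariates with bounded fourth moments. They also require the population logistic fits to exist, to have uniformly positive definite Hessians, and to give non-collinear predictions. These conditions fail under one-sided non-compliance, and whenever the covariates separate the units that take the treatment from those that do not.

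When $p$ grows, using the same data for fitting and estimation causes bias. For linear adjustment, Lei and Ding (2021) and Lu, Yang and Wang (2025) corrected the bias explicitly. Zhao et al. (2026) proposed a jackknife correction for generalized linear models. Su et al. (2023) and Li and Zhao (2026) avoided the bias by decorrelated and by sequential fitting. The work closest to ours uses ordinary cross-fitting, in which each fold is predicted from all the others. Lu, Shi, Liu and Ding (2025) adapted it to randomization-based inference, and Kakehi (2026) applied it to the CATE, with a calibration step that combines several predictions. Both assume *stability*: the fitted values converge in mean square to a nonrandom sequence. Kakehi (2026) also assumes that the predictions have a positive definite limiting covariance. Stability is a real restriction, since one outlying covariate value can destroy it when $p=1$ (Example 1).

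We prove that convexity of the fitting criterion makes stability unnecessary. The conclusions of Ren (2021) then hold for the cross-fitted estimators whenever $p+1$ is of smaller order than both arm sizes, with the variance allowed to be random (Theorems 1 and 2). There is no condition on moments, leverages, eigenvalues, separation, or the treated fraction. The range of $p$ cannot be enlarged (Theorem 3), and the strong instrument assumption can be removed by test inversion (Theorem 4).

The difficulty is that each fold trains the predictions for the others, so unstable fits make the folds dependent. We show that a fit depends on a small block of assignments essentially only through the few units in the block that have a large loss. Conditioning on these units leaves the rest of the block completely randomized. The argument uses the notion of a stopping set (Rozanov, 1982), the locality of convex programs familiar from random sampling in optimization (Gärtner and Welzl, 2001), and the characteristic function form of Stein's method (Tikhomirov, 1980; Bolthausen, 1982).

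Section 2 gives the framework, Section 3 the estimators and main results, and Section 4 two extensions. Section 5 discusses what remains open. All proofs are in the Supplementary Material.

## 2 Framework, notation, and assumptions

Of $n$ units, a simple random sample of size $n_1$ is assigned to treatment ($Z_i=1$) and the other $n_0$ to control ($Z_i=0$). Under assignment $z$, unit $i$ receives treatment $D_i(z)\in\{0,1\}$ and has outcome $Y_i(z)\in[0,1]$, so binary outcomes are included. These quantities and the covariates $X_i\in\mathbb R^p$ are fixed. We observe $X_i$, $D_i(Z_i)$ and $Y_i(Z_i)$. Put
$$x_i=(1,X_i^{\mathrm T})^{\mathrm T},\qquad p_z=n_z/n,\qquad m=n_1n_0/n .$$
The effective sample size $m$ lies between $\min(n_0,n_1)/2$ and $\min(n_0,n_1)$.

For $R=Y,D$, let $\tau_R=n^{-1}\sum_i\{R_i(1)-R_i(0)\}$, and let $\hat\tau_R$ be the observed difference in means.

**Condition 1.** (i) $Y_i(1)=Y_i(0)$ whenever $D_i(1)=D_i(0)$; (ii) $D_i(1)\ge D_i(0)$ for all $i$; (iii) $\tau_D$ is bounded away from zero.

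Under Condition 1, the CATE is $\tau=\tau_Y/\tau_D\in[-1,1]$. The Wald estimator is $\hat\tau_{\rm wald}=\hat\tau_Y/\hat\tau_D$.

For a unit-level quantity $v_i$, let $\Delta(v)$ be its mean in the treatment arm minus its mean in the control arm, so that $\Delta(v)=m^{-1}\sum_i(Z_i-p_1)v_i$. We write $S_v^2$ for a finite-population variance and $s^2_{v(z)}$ for the sample variance of $v(z)$ in arm $z$. Limits are taken along arbitrary sequences of populations, so the results hold uniformly.

We call a sequence $(T_n,\sigma_n)$ *asymptotically mixed normal* if it is tight and every subsequential limit in distribution has the form $(\sigma\mathcal N,\sigma)$, where $\mathcal N$ is standard normal and independent of $\sigma$. If $\sigma_n$ is also bounded away from zero in probability, then $T_n/\sigma_n$ converges in distribution to $N(0,1)$.

## 3 Model-assisted CATE estimators

### 3.1 Working models and cross-fitting

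A working model consists of a loss $\ell(y,u)$, a prediction function $\mu(u)$, and a penalty $P(\theta)$, which may be zero. Given a training sample $S$ with responses $y_i$, its criterion is
$$\Lambda(\theta)=\frac1{|S|}\sum_{i\in S}\ell(y_i,x_i^{\mathrm T}\theta)+P(\theta),\qquad\theta\in\mathbb R^{p+1}.$$
A fit $\hat\theta$ gives the predictions $\mu(x_i^{\mathrm T}\hat\theta)$. We use a fixed finite number of working models, all of which may be misspecified.

**Condition 2.** There are a constant $C_0$ and a sequence $\delta_n\to0$ such that, for every working model:

(i) $\ell(y,\cdot)$ is nonnegative and convex with $\ell(y,0)\le C_0$, the function $\mu$ is nondecreasing with $|\mu|\le C_0$, and, for all $y\in[0,1]$ and $u,u'\in\mathbb R$,
$$\{\mu(u)-\mu(u')\}^2\le C_0\Big\{\ell(y,u)+\ell(y,u')-2\ell\Big(y,\frac{u+u'}2\Big)\Big\};\tag{1}$$

(ii) $P$ is nonrandom, finite, nonnegative and convex, with $P(0)=0$;

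(iii) $\hat\theta$ is a function of the training sample and satisfies $\Lambda(\hat\theta)\le\inf\Lambda+\delta_n$.

**Remark 1.** Condition 2 restricts only the analyst's method. Logistic regression has $\ell(y,u)=\log(1+e^u)-yu$ and $\mu(u)=e^u/(1+e^u)$. With $\mu=\mu(u)$ and $\mu'=\mu(u')$, the expression in braces on the right of (1) equals
$$-2\log\big\{\sqrt{\mu\mu'}+\sqrt{(1-\mu)(1-\mu')}\big\}\ge(\sqrt\mu-\sqrt{\mu'})^2\ge(\mu-\mu')^2/4 .$$
Linear regression has $\ell(y,u)=(y-u)^2$, and (1) holds when $\mu(u)$ is $u$ truncated to a fixed bounded interval containing $[0,1]$. Ridge and lasso penalties with any prespecified tuning satisfy (ii). Part (iii) does not require a minimizer to exist or be unique, so separation and rank deficiency are allowed.

We cross-fit as in Lu, Shi, Liu and Ding (2025). Fix $K\ge2$ and split each arm at random into $K$ parts whose sizes differ by at most one. Fold $k$ is the union of the $k$th parts of the two arms. For each working model $w$, response $R\in\{Y,D\}$ and arm $z$, fit the model to the units of arm $z$ outside fold $k$. Compute its predictions for all units of fold $k$, and subtract their mean over that fold.

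Let $W^w_{R,i}(z)$ be the average of these centered predictions over $J$ independent splits, and stack them over $w$, $R$ and $z$ into a vector $W_i$. The number $J\in\{1,2,\dots,\infty\}$ is arbitrary and may depend on $n$. The value $J=\infty$ means averaging over all splits, which removes the auxiliary randomness.

Our only assumption on the covariates concerns their number.

**Condition 3.** $(p+1)/m\to0$.

### 3.2 Linear and logistic Oaxaca–Blinder estimators

For a working model $w$, let $\hat\tau_w=\hat\tau_{w,Y}/\hat\tau_{w,D}$, where
$$\hat\tau_{w,R}=\frac1{n_1}\sum_{i:Z_i=1}\{R_i(1)-W^w_{R,i}(1)\}-\frac1{n_0}\sum_{i:Z_i=0}\{R_i(0)-W^w_{R,i}(0)\}.$$
The linear and logistic models give cross-fitted versions of the indirect least squares and logistic Oaxaca–Blinder estimators of Ren (2021). Zero predictions give the Wald estimator.

For $t\in\mathbb R$ and $\gamma=(\gamma_1,\gamma_0)$, define $A_i(z;t,\gamma)=Y_i(z)-tD_i(z)-\gamma_z^{\mathrm T}W_i$ and
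$$\hat Q(t,\gamma)=m\Big\{\frac{s^2_{A(1;t,\gamma)}}{n_1}+\frac{s^2_{A(0;t,\gamma)}}{n_0}\Big\}.$$
With $A(z)=A(z;\tau,\gamma)$, put
$$v(\gamma)=S^2_{p_0A(1)+p_1A(0)},\qquad e(\gamma)=p_1p_0S^2_{A(1)-A(0)} .$$
Expanding the squares gives
$$v(\gamma)+e(\gamma)=m\{S^2_{A(1)}/n_1+S^2_{A(0)}/n_0\}.\tag{2}$$
Thus $v(\gamma)/m$ is Neyman's variance formula for the transformed outcomes.

Let $\gamma^w(t)$ be the coefficients for which $\gamma_z^{\mathrm T}W_i=W^w_{Y,i}(z)-tW^w_{D,i}(z)$, and set
$$\sigma_w^2=v\{\gamma^w(\tau)\}/\tau_D^2,\qquad\hat\sigma_w^2=\hat Q\{\hat\tau_w,\gamma^w(\hat\tau_w)\}/\hat\tau_{w,D}^2 .$$
Write $q_{\alpha/2}$ for the upper $\alpha/2$ standard normal quantile.

**Theorem 1.** *Under Conditions 1–3, for every working model $w$:*

*(i) $\hat\tau_w-\tau\to0$ in probability, and $(m^{1/2}(\hat\tau_w-\tau),\sigma_w)$ is asymptotically mixed normal;*

*(ii) $\hat\sigma_w^2=\sigma_w^2+e\{\gamma^w(\tau)\}/\tau_D^2+o_p(1)$;*

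*(iii) for every $\varepsilon>0$,*
$$\limsup_{n\to\infty}\ \mathrm{pr}\big(|\hat\tau_w-\tau|>q_{\alpha/2}\,m^{-1/2}\hat\sigma_w,\ \hat\sigma_w\ge\varepsilon\big)\le\alpha .$$

Theorem 1 justifies the usual interval $\hat\tau_w\pm q_{\alpha/2}m^{-1/2}\hat\sigma_w$ whenever the variance estimate does not degenerate. Some such restriction is needed even without covariates. If one complier has $Y_i(1)=1$ and all other potential outcomes vanish, then with probability $p_0$ the Wald interval is $\{0\}$ and misses $\tau$.

The next example shows that stability can fail and that the variance must be allowed to be random.

**Example 1.** Let $p=1$, $J=1$, $D_i(z)=z$ and $Y_i(1)=Y_i(0)=y_i$, with $p_1$ fixed. For $i<n$, let $X_i=2y_i-1$, with half of the $y_i$ equal to one. Let $X_n=n^3$ and $y_n=0$. An unpenalized logistic fit whose training sample contains unit $n$ predicts $1/2+o_p(1)$ for the other units. A fit without unit $n$ predicts $y_i+o_p(1)$. Hence $\sigma_w^2$ is close to $(1-1/K)p_0^2/4$ if $Z_n=1$, and to $(1-1/K)p_1^2/4$ if $Z_n=0$. For $p_1\ne p_0$, the limit of $m^{1/2}(\hat\tau_w-\tau)$ is not normal, although the interval remains valid.

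**Remark 2.** The imputation estimator without sample splitting cannot cover the range in Condition 3. Give each of $p$ compliers its own indicator covariate, with $Y_i(1)=1$ and $Y_i(0)=0$. Let the other units have zero covariates and mean outcome $1/2$. If unidentified coefficients are set to zero, each missing outcome of the $p$ units is imputed by $1/2+o_p(1)$. This shifts the estimate of $\tau_Y$ by about $-p/(2n)$, which matters once $p$ is of order $n^{1/2}$.

### 3.3 Calibrated Oaxaca–Blinder estimator

A working model can be less precise than no adjustment. We therefore calibrate as in Cohen and Fogarty (2024) and Ren (2021), using all predictions together as in Kakehi (2026). The predictions may be collinear, so we bound the coefficients in place of a rank assumption.

Fix $\kappa\ge1$, write $\beta(\gamma)=p_0\gamma_1+p_1\gamma_0$, and let
$$\mathcal G=\{\gamma:\|\beta(\gamma)\|_\infty\le\kappa,\ \|\gamma_1-\gamma_0\|_\infty\le\kappa\}.$$
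Let $\hat\gamma(t)$ be any minimizer of $\hat Q(t,\cdot)$ over $\mathcal G$, which is a small convex quadratic program. With $\hat\gamma=\hat\gamma(\hat\tau_{\rm wald})$, define
$$\hat\tau_{\rm cal}=\frac{\hat\tau_Y-\beta(\hat\gamma)^{\mathrm T}\Delta(W)}{\hat\tau_D},\qquad\sigma^2_{\rm cal}=\frac{v(\hat\gamma)}{\tau_D^2},\qquad\hat\sigma^2_{\rm cal}=\frac{\hat Q(\hat\tau_{\rm wald},\hat\gamma)}{\hat\tau_D^2}.$$

**Theorem 2.** *Under Conditions 1–3, the conclusions of Theorem 1 hold for $\hat\tau_{\rm cal}$, $\sigma_{\rm cal}$ and $\hat\sigma_{\rm cal}$, with $\hat\gamma$ in place of $\gamma^w(\tau)$. Moreover,*
$$\sigma^2_{\rm cal}\le\min\big(\sigma^2_{\rm wald},\min_w\sigma_w^2\big)+o_p(1),\qquad\hat\sigma^2_{\rm cal}\le\min\big(\hat\sigma^2_{\rm wald},\min_w\hat\sigma_w^2\big)+o_p(1).$$

With a linear and a logistic working model, the calibrated estimator is thus asymptotically no worse than the Wald, linear and logistic estimators, in both variance and interval length.

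**Remark 3.** Nothing is lost in the setting of Ren (2021). Under the conditions of that paper, the maximum likelihood predictions from a simple random sample converge in mean square to the population predictions (Guo and Basse, 2023). Then $\sigma_w^2/m$ for the logistic model agrees to first order with the asymptotic variance of Ren's logistic estimator. If $\kappa$ is large enough for $\mathcal G$ to contain the population calibration coefficients, $\sigma^2_{\rm cal}/m$ is to first order at most the asymptotic variance of Ren's calibrated estimator.

### 3.4 Sharpness of the dimension condition

**Theorem 3.** *Fix $K\ge2$ and $\varepsilon>0$, and let $J=1$. Use one unpenalized working model, linear or logistic, and give coefficient zero to any covariate that vanishes on the training sample. In each of the following cases there is a sequence of populations with $p\le\varepsilon n$, binary covariates and outcomes, full compliance and no treatment effect, such that the variance estimator has a positive limit and the coverage probability has a limit below $1-\alpha$:*

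*(a) the interval of Theorem 1, when $n_1/n$ tends to a sufficiently small positive constant;*

*(b) the interval of Theorem 2, when $n_1/n$ tends to any constant in $(0,1)$ other than $1/2$.*

Hence Condition 3 cannot be replaced by $p\le\varepsilon m$ for any $\varepsilon>0$ in either theorem. The failure comes from a covariance between the folds, a phenomenon that Jiang et al. (2022) found in a super-population model with $p$ proportional to $n$.

## 4 Extension to weak instruments and the multiplicative effect

Test inversion removes Condition 1(iii), as it does without covariates or with a fixed number of them (Kang et al., 2018; Aronow et al., 2024). For $\varepsilon>0$, let
$$\mathcal C_\varepsilon=\Big\{t\in[-1,1]:m\big[\hat\tau_Y-t\hat\tau_D-\beta\{\hat\gamma(t)\}^{\mathrm T}\Delta(W)\big]^2\le q_{\alpha/2}^2\max\big[\hat Q\{t,\hat\gamma(t)\},\varepsilon^2\big]\Big\}.$$

**Theorem 4.** *Suppose that Conditions 1(i), 1(ii), 2 and 3 hold and that there is at least one complier. Then $\liminf_{n\to\infty}\mathrm{pr}(\tau\in\mathcal C_\varepsilon)\ge1-\alpha$ for every $\varepsilon>0$.*

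The multiplicative CATE is the ratio of the mean treated outcome to the mean control outcome among compliers. It equals the ratio of the intention-to-treat effects on $YD$ and on $1-Y(1-D)$. The proofs of Theorems 1 and 2 use Condition 1 only to bound the denominator away from zero and the ratio by $\kappa$. Under these two requirements, both theorems apply to the multiplicative effect, with these responses in place of $Y$ and $D$.

## 5 Discussion

For bounded outcomes and convex working models, complete randomization and $p+1=o(m)$ justify cross-fitted adjustment of the CATE and the no-harm property of calibration. The fitted values need not converge.

Several questions remain open. The number of folds is fixed, so leave-one-out fitting is not covered. The penalties are prespecified, although several tuning values can enter the calibration as separate working models. Our counterexamples use unbalanced designs, and we have not determined whether balanced designs tolerate more covariates. Finally, the results are asymptotic, and we have not sought the best rate of approximation.

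# Supplementary Material

## A Proof of main results

### A.1 Two sampling lemmas

We use two standard results.

- *Hoeffding's comparison.* The expectation of a convex function of a sum of vectors drawn without replacement is at most its value for draws with replacement (van der Vaart and Wellner, 1996, Proposition A.1.9).
- *The VC inequality.* For $N$ independent and identically distributed draws and a class of sets with VC dimension $d\ge1$, the expected largest difference between empirical and true probabilities is at most $C(d/N)^{1/2}$ (Vershynin, 2018, Theorem 8.3.23).

For a set $b$ of units, let $S_b(v)$ be the covariance matrix of $(v_i)_{i\in b}$, with divisor $|b|-1$.

**Lemma 1.** *Suppose that a set $b$ of $a$ units is completely randomized into arms of sizes $a_1$ and $a_0$. For fixed vectors $v_i$, the sum $\sum_{i\in b}(Z_i-a_1/a)v_i$ has mean zero and covariance $(a_1a_0/a)S_b(v)$. If the $v_i$ are bounded and have fixed dimension, its fourth moment is at most $C\{(a_1a_0/a)^2+1\}$.*

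*Proof.* The first two moments are those of a simple random sample total. Up to sign, the sum is the centered total over the smaller arm, which has at most $2a_1a_0/a$ units. Hoeffding's comparison gives the fourth moment bound. ∎

**Lemma 2.** *Fix $T>0$. Consider the following functions of the unit $i$, where $y_i$ is any of the four potential responses and $\theta$ ranges over $\mathbb R^{p+1}$:*
$$1,\qquad y_i,\qquad\mu(x_i^{\mathrm T}\theta),\qquad\min\{\ell(y_i,x_i^{\mathrm T}\theta),T\}.$$
*Let $\mathcal H$ consist of all products of two such functions, each with its own $\theta$. For a simple random sample $S$ of size $N$,*
$$E\sup_{h\in\mathcal H}\Big|\frac1N\sum_{i\in S}h(i)-\frac1n\sum_{i=1}^nh(i)\Big|\le C_T\{(p+1)/N\}^{1/2}.$$

*Proof.* Up to an additive constant, each listed function is an integral of the indicators of its upper level sets over a bounded range of levels. A level set of $\mu(x_i^{\mathrm T}\theta)$ is a half-space. By convexity, a level set of the truncated loss is the complement of $\{i:a_i\le x_i^{\mathrm T}\theta\le a_i'\}$, where $a_i,a_i'\in[-\infty,\infty]$ do not depend on $\theta$. For two given levels, the intersections of these sets therefore form a class with VC dimension at most $C(p+1)$. Apply the VC inequality and Hoeffding's comparison, and integrate over the levels. ∎

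### A.2 A central limit theorem without stability

Let $V_i=(Y_i(1),Y_i(0),D_i(1),D_i(0),W_i^{\mathrm T})^{\mathrm T}$. Let $\Sigma_n$ be its finite-population covariance matrix, which is random and bounded, and put $U_n=m^{1/2}\Delta(V)$.

**Proposition 1.** *Under Conditions 2 and 3:*

*(i) $E\|U_n\|^2$ is bounded, and every subsequential limit $(U,\Sigma)$ of $(U_n,\Sigma_n)$ satisfies $U\mid\Sigma\sim N(0,\Sigma)$;*

*(ii) the sample covariance matrix of $V$ in either arm equals $\Sigma_n+o_p(1)$.*

*Proof.* **Step 1: reductions.** Consider a partition of the units into sets $b$ of sizes $n_b$, with arm counts $n_{bz}$ and means $\bar V_b$. Direct calculation gives
$$U_n=\sum_bm^{-1/2}\sum_{i\in b}\Big(Z_i-\frac{n_{b1}}{n_b}\Big)V_i+m^{1/2}\sum_b\Big(\frac{n_{b1}}{n_1}-\frac{n_{b0}}{n_0}\Big)\bar V_b .\tag{S.1}$$
For $J=1$, take the sets to be the folds. Given the folds, their assignments are independent complete randomizations, and $V_i$ does not depend on the assignments in the fold of $i$. By Lemma 1, each of the $K$ terms in the first sum is bounded in $L^2$. The second sum is $O(m^{-1/2})$. Thus $E\|U_n\|^2$ is bounded, and averaging extends the bound to every $J$.

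Let $f(u,\Sigma)=\exp(\mathrm it^{\mathrm T}u)h(\Sigma)$, where $t$ is fixed and $h$ is bounded and Lipschitz. We will prove that
$$E\{(U_n-\mathrm i\Sigma_nt)f(U_n,\Sigma_n)\}\to0.\tag{S.2}$$
By uniform integrability, the expectation then vanishes at every subsequential limit. Letting $h$ and $t$ vary shows that the conditional characteristic function $\psi$ of $U$ given $\Sigma$ almost surely satisfies $\nabla\psi(t)=-\Sigma t\,\psi(t)$. Hence $\psi(t)=\exp(-t^{\mathrm T}\Sigma t/2)$, which is (i).

It suffices to prove (S.2) and (ii) for fixed finite $J$. Along a subsequence, $J$ is either constant and finite or tends to infinity. In the second case, compare $V$ with the version computed from $J_0$ splits. The splits are independent and identically distributed given the assignment. Hence $U_n$, $\Sigma_n$ and the two sample covariances change by $O(J_0^{-1/2})$ in $L^2$, and the left side of (S.2) changes by $O(J_0^{-1/2})$. We may then let $J_0\to\infty$.

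With $J$ fixed, there is a fixed number of fits. Fix a large integer $L$ and put $T=L4^L$. Below, $C$ and the constants in $O(\cdot)$ depend on neither $n$ nor $L$. The symbols $o(1)$ and $o_p(1)$ refer to $n\to\infty$ with $L$ fixed.

**Step 2: small blocks.** Let $j\in\{L+1,\dots,2L\}$ be a nonrandom integer, to be chosen in Step 3. Give each unit an independent uniform label in $\{1,\dots,2^j\}$. A *block* consists of the units that share this label and all $J$ fold labels. There are $1/\eta$ blocks, where $\eta=K^{-J}2^{-j}$. A *cell* is the intersection of a block with an arm.

The cell sizes satisfy $n_{bz}/n_z=\eta+O_p(m^{-1/2})$. By exchangeability, each cell is a simple random sample given the sizes, so Lemma 2 and Condition 3 apply to it. Let $\mathcal P$ record the blocks and the cell sizes. Given $\mathcal P$, the blocks are independent completely randomized experiments. From now on, expectations involving the blocks are restricted to the $\mathcal P$-measurable event that all $n_{bz}/n_z$ lie in $[\eta/2,2\eta]$. Its probability tends to one.

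On a given block, all $V_i$ are computed from the same fits. By Lemma 2, the first two moments of $V$ in the two cells of the block differ by $o_p(1)$. The mean of any prediction function over a cell, or over a fold, is within $o_p(1)$ of its population mean. The predictions are centered within folds, so the mean of $V$ in every cell equals its population mean up to $o_p(1)$. This proves (ii). Together with (S.1), it also gives
$$\Sigma_n=\eta\sum_bS_b(V)+o_p(1),\qquad U_n=U'+o_p(1),\tag{S.3}$$
where
$$U'=\sum_bU_b,\qquad U_b=\sum_{i\in b}\zeta_iV_i,\qquad\zeta_i=m^{-1/2}(Z_i-n_{b1}/n_b)\quad(i\in b).$$
Both $U_n$ and $U'$ are bounded in $L^2$ as $n\to\infty$, so we may replace $U_n$ by $U'$ in (S.2).

For $i\in b$, the vector $V_i$ does not depend on the assignments in $b$. Since $n_{b1}n_{b0}/n_b\le2\eta m$, Lemma 1 gives
$$E\|U_b\|^4\le C\eta^2+o(1).\tag{S.4}$$
If $F$ is a fold and the $c_i$ are functions of $\mathcal P$ and of the assignments outside $F$, the same lemma gives
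$$E\Big(\sum_{i\in F}\zeta_ic_i\Big)^2\le\frac Cn\sum_{i=1}^nEc_i^2 .\tag{S.5}$$

**Step 3: a surrogate fit that ignores small losses in one block.** Consider one fit, for response $R$ and arm $z$. Its training sample $S$ has nonrandom size $N$. Write $\ell_i(\theta)=\ell\{R_i(z),x_i^{\mathrm T}\theta\}$ for every unit, whatever its assignment. Define the excess criterion and the truncated loss by
$$\Gamma(\theta)=\Lambda(\theta)-\inf\Lambda,\qquad M(\theta)=\frac1N\sum_{i\in S}\min\{\ell_i(\theta),T\}.$$
Because $\inf\Lambda\le\Lambda(0)\le C_0$, we have $0\le M\le C_0+\Gamma$. By (1) and the convexity of $P$,
$$\frac1N\sum_{i\in S}\{\mu(x_i^{\mathrm T}\theta)-\mu(x_i^{\mathrm T}\theta')\}^2\le C_0\{\Gamma(\theta)+\Gamma(\theta')\}.\tag{S.6}$$

For a block $b$ outside the held-out fold of this fit, let
$$\Lambda^b(\theta)=\frac1N\sum_{i\in S\setminus b}\ell_i(\theta)+\frac1N\sum_{i\in S\cap b}\{\ell_i(\theta)-T\}_++P(\theta).$$
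This function is convex and nonnegative. Let $\theta^b$ be the unique minimizer of $\Lambda^b(\theta)+\lambda\|\theta\|^2$. There are finitely many possible pairs $(S,b)$, so we can choose a nonrandom $\lambda>0$ for which $\Lambda^b(\theta^b)\le\inf\Lambda^b+1/n$ always holds.

The fraction $|S\cap b|/N$ equals $\rho+o_p(1)$, where $\rho=\rho_j=\eta K/(K-1)\le2^{-j}$. Lemma 2 therefore gives
$$\sup_\theta|\Lambda^b(\theta)-\Lambda(\theta)+\rho M(\theta)|=o_p(1).\tag{S.7}$$
For $0\le r\le1$, define
$$\phi(r)=\sup_\theta\{rM(\theta)-\Gamma(\theta)\}.$$
This function is convex and satisfies $0\le\phi(r)\le C_0r$. Hence $\phi(r)/r$ is nondecreasing, with values in $[0,C_0]$. By (S.7), $\rho M(\theta^b)-\Gamma(\theta^b)\ge\phi(\rho)-o_p(1)$. Also $2\rho M(\theta^b)-\Gamma(\theta^b)\le\phi(2\rho)$. Subtracting twice the first inequality from the second gives
$$\Gamma(\theta^b)\le\phi(2\rho)-2\phi(\rho)+o_p(1).\tag{S.8}$$

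We now choose $j$. The function $\phi$ does not depend on $j$, and $2\rho_j=\rho_{j-1}$. The following sum of nonnegative terms therefore telescopes:
$$\sum_{j=L+1}^{2L}\frac{\phi(2\rho_j)-2\phi(\rho_j)}{2\rho_j}\le C_0 .$$
Take expectations and add over the fits. Some nonrandom $j$, which may depend on $n$, then satisfies
$$E\{\phi(2\rho_j)-2\phi(\rho_j)\}\le C\eta/L\quad\text{for every fit.}$$
We use this $j$. Combine (S.6), (S.8) and $\Gamma(\hat\theta)\le\delta_n$, and pass from $S$ to the population by Lemma 2. The predictions are bounded, so
$$E\,\frac1n\sum_{i=1}^n\{\mu(x_i^{\mathrm T}\hat\theta)-\mu(x_i^{\mathrm T}\theta^b)\}^2\le C\eta/L+o(1).\tag{S.9}$$

Construct $V^b$ in the same way as $V$, replacing each fit whose held-out fold does not contain $b$ by its surrogate $\theta^b$. Then $V_i^b=V_i$ for $i\in b$. Let $\Sigma^b$ be the covariance matrix of $V^b$. A fit and its surrogate both ignore the assignments in their held-out fold. Hence (S.5) and (S.9) give
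$$E\Big\|\sum_i\zeta_i(V_i-V_i^b)\Big\|^2+E\|\Sigma_n-\Sigma^b\|^2\le C\eta/L+o(1).\tag{S.10}$$

**Step 4: a stopping set.** Let $\mathcal R_b$ be the set of units $i\in b$ with $\ell_i(\theta^b)\ge T$ for at least one surrogate attached to $b$. It may contain units from both arms.

Fix $\mathcal P$ and the assignments outside $b$. Let $Z_b$ and $Z_b'$ be two possible assignments in $b$ that agree on $\mathcal R_b(Z_b)$. For each surrogate, the two criteria differ only by multiples of $\{\ell_i(\theta)-T\}_+$ with $i\notin\mathcal R_b(Z_b)$. By continuity, these terms vanish in a neighborhood of $\theta^b(Z_b)$. This point is therefore a local minimizer of the criterion under $Z_b'$, and by strict convexity it is the unique global minimizer. Consequently,
$$\theta^b(Z_b')=\theta^b(Z_b)\ \text{ for every surrogate},\qquad\mathcal R_b(Z_b')=\mathcal R_b(Z_b).$$

It follows that the sets $\{Z_b':Z_b'=Z_b\text{ on }\mathcal R_b(Z_b)\}$ partition the possible assignments in $b$. Let $\mathcal F_b$ be generated by $\mathcal P$, the assignments outside $b$, the set $\mathcal R_b$, and the assignments on $\mathcal R_b$. We have shown that $V^b$ is $\mathcal F_b$-measurable and that, given $\mathcal F_b$, the set $b\setminus\mathcal R_b$ is completely randomized.

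The set $\mathcal R_b$ is small. By (S.8), $M(\theta^b)\le C_0+\Gamma(\theta^b)\le2C_0+o_p(1)$. By Lemma 2, the same bound holds for the mean of $\min\{\ell_i(\theta^b),T\}$ over either cell of $b$. With probability tending to one, $\mathcal R_b$ thus contains at most a fraction $C/T$ of each cell.

Put $H_b=E(U_b\mid\mathcal F_b)$ and $G_b=U_b-H_b$. Removing a fraction $C/T$ of each cell changes the factor $n_{b1}n_{b0}/(n_bm)$ by $O(\eta/T)$, and it changes the covariance matrix of the bounded vectors $V_i$ by $O(1/T)$. Applying Lemma 1 to $b\setminus\mathcal R_b$ gives $\|\mathrm{cov}(G_b\mid\mathcal F_b)\|\le C\eta$ and
$$E\|\mathrm{cov}(G_b\mid\mathcal F_b)-\eta S_b(V)\|\le C\eta/T+o(1).\tag{S.11}$$
Applying Lemma 1 to all of $b$ gives $E\|U_b\|^2=\eta E\,\mathrm{tr}\,S_b(V)+o(1)$. Hence
$$E\|H_b\|^2=E\|U_b\|^2-E\|G_b\|^2\le C\eta/T+o(1).$$
Since $\eta T\ge K^{-J}L$, summing over the $1/\eta$ blocks yields
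$$E\Big\|\sum_bH_b\Big\|\le C(\eta T)^{-1/2}+o(1)\le CL^{-1/2}+o(1).\tag{S.12}$$

**Step 5: proof of (S.2).** The vector $B_b=\sum_{i\notin b}\zeta_iV_i^b+H_b$ is $\mathcal F_b$-measurable, and
$$U'=B_b+G_b+\sum_i\zeta_i(V_i-V_i^b).$$
By (S.4) and Jensen's inequality, $E\|G_b\|^4\le C\eta^2+o(1)$. The Cauchy–Schwarz inequality and (S.10) give
$$E\{G_bf(U',\Sigma_n)\}=E\{G_b\exp(\mathrm it^{\mathrm T}G_b)f(B_b,\Sigma^b)\}+O(\eta L^{-1/2})+o(1).$$
Expand the exponential to first order and condition on $\mathcal F_b$. Since $E(G_b\mid\mathcal F_b)=0$, the expectation on the right equals
$$\mathrm iE\{\mathrm{cov}(G_b\mid\mathcal F_b)\,t\,f(B_b,\Sigma^b)\}+O(\eta^{3/2})+o(1).$$
We also have $E|f(B_b,\Sigma^b)-f(U',\Sigma_n)|\le C\eta^{1/2}+o(1)$. Together with (S.11), this gives
$$E\{G_bf(U',\Sigma_n)\}=\mathrm iE\{\eta S_b(V)\,t\,f(U',\Sigma_n)\}+O\{\eta(L^{-1/2}+\eta^{1/2}+T^{-1})\}+o(1).$$
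Sum over the blocks and use (S.3) and (S.12). Because $\eta\le2^{-L}$, the upper limit of the absolute value of the left side of (S.2) is at most $CL^{-1/2}$. Letting $L\to\infty$ completes the proof. ∎

### A.3 Proof of Theorem 1

For $R=Y,D$, we have $\hat\tau_R-\tau_R=\Delta\{p_0R(1)+p_1R(0)\}$. Since $W$ has population mean zero,
$$\hat\tau_{w,R}=\hat\tau_R-\Delta\{p_0W_R^w(1)+p_1W_R^w(0)\}.$$
Proposition 1 gives $\Delta(V)=O_p(m^{-1/2})$. These estimators are therefore consistent, and so are their ratios by Condition 1(iii).

Let $a(\beta)=(p_0,p_1,-\tau p_0,-\tau p_1,-\beta^{\mathrm T})^{\mathrm T}$. For every $\gamma$, with $\beta=\beta(\gamma)$,
$$m^{1/2}\{\hat\tau_Y-\tau\hat\tau_D-\beta^{\mathrm T}\Delta(W)\}=a(\beta)^{\mathrm T}U_n,\qquad v(\gamma)=a(\beta)^{\mathrm T}\Sigma_na(\beta).\tag{S.13}$$
For $\gamma=\gamma^w(\tau)$, the first expression equals $m^{1/2}\hat\tau_{w,D}(\hat\tau_w-\tau)$, and $a(\beta)$ is nonrandom and bounded. Part (i) follows from Proposition 1 along subsequences on which $p_1$, $\tau$ and $\tau_D$ converge.

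By Proposition 1(ii) and (2), if $\tilde\tau-\tau=o_p(1)$, then
$$\hat Q(\tilde\tau,\gamma)=v(\gamma)+e(\gamma)+o_p(1)\quad\text{uniformly over bounded sets of }\gamma.\tag{S.14}$$
This gives (ii). Since $e\ge0$, the event in (iii) implies
$$m^{1/2}|\hat\tau_w-\tau|\ge q_{\alpha/2}\max(\sigma_w,\varepsilon)-o_p(1).$$
Along a convergent subsequence, the portmanteau theorem bounds the upper limit of its probability by $\mathrm{pr}\{\sigma|\mathcal N|\ge q_{\alpha/2}\max(\sigma,\varepsilon)\}\le\alpha$. ∎

### A.4 Proof of Theorems 2 and 4

The function $v$ depends only on $\beta(\gamma)$, and $e$ depends only on $\gamma_1-\gamma_0$. In these coordinates, $\mathcal G$ is a product of two cubes. By (S.14),
$$v(\hat\gamma)\le\min_{\mathcal G}v+o_p(1),\qquad e(\hat\gamma)\le\min_{\mathcal G}e+o_p(1).\tag{S.15}$$
The set $\mathcal G$ contains $0$ and every $\gamma^w(\tau)$, because $|\tau|\le1\le\kappa$. The two comparisons in Theorem 2, and the analogue of Theorem 1(ii), follow from (S.14) and (S.15).

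For mixed normality, take a subsequence along which $p_1$, $\tau$ and $\tau_D$ converge and $(U_n,\Sigma_n,\beta(\hat\gamma))$ converges in distribution to $(U,\Sigma,\beta)$. By Proposition 1, we can write $U=\Sigma^{1/2}\mathcal N$ on an enlarged space, with $\mathcal N$ a standard normal vector independent of $\Sigma$.

By (S.15), $\Sigma^{1/2}a(\beta)$ is almost surely a point of smallest norm in the compact convex set $\{\Sigma^{1/2}a(\beta'):\|\beta'\|_\infty\le\kappa\}$. This point is unique, so it is a function of $\Sigma$ alone, even when $\beta$ is not. Hence $a(\beta)^{\mathrm T}U=\{\Sigma^{1/2}a(\beta)\}^{\mathrm T}\mathcal N$ is centered normal given $\Sigma$, with variance $a(\beta)^{\mathrm T}\Sigma a(\beta)$. By (S.13), this proves the analogue of Theorem 1(i). The coverage statement follows as before.

For Theorem 4, repeat the argument with $\hat\gamma(\tau)$ in place of $\hat\gamma$ and with $\tilde\tau=\tau$. No division by $\tau_D$ occurs. The statistic in (S.13) and $v\{\hat\gamma(\tau)\}^{1/2}$ are asymptotically mixed normal, and $\hat Q\{\tau,\hat\gamma(\tau)\}\ge v\{\hat\gamma(\tau)\}-o_p(1)$. The last step of Section A.3 then gives $\limsup\mathrm{pr}(\tau\notin\mathcal C_\varepsilon)\le\alpha$. ∎

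### A.5 Proof of Theorem 3

**The populations.** We may assume that $\varepsilon\le1/8$ and that $n$ is even. In this proof, $p_z$ also denotes the limit of $n_z/n$. Let $D_i(z)=z$ and $Y_i(1)=Y_i(0)=y_i\in\{0,1\}$, so that $\tau=0$.

Form $2\lfloor\varepsilon n/4\rfloor$ small groups of size $g$, with $g=4$ in case (a) and $g=2$ in case (b). Form also two large groups of size $\lfloor n/8\rfloor$. The outcome is constant in each group and equals one in half of the groups of each kind. The covariates are the group indicators, so $p\le\varepsilon n$ for large $n$. Half of the ungrouped units have $y_i=1$. Let $\omega>0$ be the limiting fraction of units in small groups.

**The predictions.** For a unit in a small group, let $I_i(z)$ indicate that its group has a member in arm $z$ outside the fold of $i$. Put $I_i(z)=1$ in the large groups and $I_i(z)=0$ for ungrouped units.

The model is saturated. By (S.6), the fitted values on a training sample are close in mean square to the training means within the groups and among the ungrouped units. A group with no training unit receives the prediction for the ungrouped units, which for $Y$ is $1/2+o_p(1)$. Up to errors that vanish in mean square, therefore,
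$$W_{Y,i}(z)=(y_i-1/2)I_i(z),\qquad W_{D,i}(z)=0 .$$
By (S.1) and Lemma 1, applied to the folds, these errors contribute $o_p(1)$ to $m^{1/2}\Delta(W)$. For fixed coefficients $\beta_1,\beta_0$ on $W_Y(1),W_Y(0)$, the statistic in (S.13) is thus
$$m^{-1/2}\sum_i(Z_i-p_1)(y_i-1/2)u_i+o_p(1),\qquad u_i=1-\beta_1I_i(1)-\beta_0I_i(0).\tag{S.16}$$

**The limit law.** Match each small group having $y=1$ with one having $y=0$. Match the units of the two large groups, and the ungrouped units, one to one in the same way. Exchanging the arm and fold labels within a match preserves their joint distribution and reverses the sign of that match's contribution to (S.16). Given the labels up to these exchanges, the sum therefore consists of independent, symmetric, bounded terms.

Any fixed number of unit labels are asymptotically independent. By Chebyshev's inequality, the conditional variance converges in probability to the value computed with independent labels. Lindeberg's theorem shows that (S.16) is asymptotically normal with mean zero and that variance.

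The diagonal terms of the variance give $v_\infty$, the probability limit of $v$, which is positive because of the ungrouped units. Cross terms arise only for two members of one small group that lie in different folds. For two such units, numbered 1 and 2, let $\partial_2u_1$ be the change in $u_1$ when $Z_2$ changes from 0 to 1. Since $u_i$ does not depend on $Z_i$,
$$E\{(Z_1-p_1)(Z_2-p_1)u_1u_2\}=(p_1p_0)^2E(\partial_2u_1\,\partial_1u_2).$$
The limiting variance is therefore $v_\infty+\chi$, where
$$\chi=\frac{\omega p_1p_0}4(g-1)\Big(1-\frac1K\Big)E(\partial_2u_1\,\partial_1u_2\mid\text{different folds}).$$
By the same law of large numbers, $\hat Q$ converges to $v_\infty+e_\infty$, uniformly over bounded $\gamma$, where $e_\infty$ is the probability limit of $e$. The estimates of $\tau_D$ tend to one. It remains to show that $\chi>e_\infty$ in each case.

**Case (a).** Here $(\beta_1,\beta_0)=(p_0,p_1)$. Only the small groups contribute to $e_\infty$, and $|I_i(1)-I_i(0)|\le1$, so $e_\infty\le\omega p_1p_0/4$. With probability $1-O(p_1)$, units 3 and 4 of a group are controls, and then $\partial_2u_1$ and $\partial_1u_2$ both equal $-1+O(p_1)$. Hence
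$$\chi\ge\frac{\omega p_1p_0}4\cdot\frac32\,\{1-O(p_1)\}>e_\infty$$
for sufficiently small $p_1$.

**Case (b).** There is no treatment effect, so the minimum of $e_\infty$ is zero. With $\omega'=\omega(1-1/K)$,
$$4v_\infty=\text{constant}+\tfrac14(1-\beta_1-\beta_0)^2+\omega'\{p_1(1-\beta_1)^2+p_0(1-\beta_0)^2\}.$$
The unique minimizer is
$$\beta_z=1-\frac c{\omega'p_z},\qquad c=\Big(4+\frac1{\omega'p_1}+\frac1{\omega'p_0}\Big)^{-1}.$$
It lies in $(0,1)^2$, so the calibrated coefficients converge to it. Since $p_1\ne p_0$, we have $\beta_1\ne\beta_0$. For a pair split between two folds, $\partial_2u_1=\partial_1u_2=\beta_0-\beta_1$. Thus
$$\chi=\omega'p_1p_0(\beta_0-\beta_1)^2/4>0=e_\infty .$$

In both cases the limiting coverage is
$$\mathrm{pr}\Big[|\mathcal N|\le q_{\alpha/2}\{(v_\infty+e_\infty)/(v_\infty+\chi)\}^{1/2}\Big]<1-\alpha .\qquad∎$$
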